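# A one-identity proof of the Beggs–Majid theorem on spectral triples from bimodule connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beggs and Majid proved that a bimodule connection $\nabla$ and a compatible Clifford action $c$ give an operator $D=c\nabla$ obeying Connes' algebraic axioms for a real spectral triple. We give a short, self-contained proof of the full theorem, odd and even. The grading, reality and first-order axioms are three instances of one identity about composing maps. Separately, we show that three of the hypotheses can be deleted and that the reality condition on $c$ is necessary.

## 1. Introduction

### Previous work

The result in question is the main theorem of Beggs and Majid [1, Theorem 2.6]. All numbering refers to the arXiv version. It derives Connes' algebraic axioms [3] from a bimodule connection in the sense of Mourad [10] and Dubois-Violette and Michor [4].

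The proof in [1, §2.2] treats the axioms separately:

- Proposition 2.1 and a later verification relate charge conjugation to the bimodule structure.
- Proposition 2.3 gives the first-order condition.
- Proposition 2.4 handles the grading.
- A calculation with the conjugate bimodule connection, quoted from the authors' earlier work, gives the reality condition.

This is the simplest earlier proof I know. The later papers [6, 8, 9] restate the hypotheses without conjugate bimodules, in the form (B) below, and cite [1] for the conclusion. The construction also appears in the book [2, §8.5], which I have not consulted. According to [7, §2.1], the book uses the same conjugate-bimodule formalism as [1].

### What is new

The idea is that *the connection already obeys the relations required of the Dirac operator*. As a map $S\to\Omega^1\otimes_A S$, it intertwines the gradings, it intertwines the conjugations, and its commutators with $A$ intertwine the right actions. Such relations survive composition with $c$. This simplifies the proof in three ways.

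1. One identity replaces the separate arguments for the three axioms involving $D$.
2. No auxiliary proposition or cited result is needed. In particular, we never need to know that the conjugate connection is a connection.
3. Once the hypotheses are read as equations between maps of additive groups, the conjugate bimodules and the generalised braiding play no further role. The right Leibniz rule is never used.

The original argument is elementary, and each instance of our identity, written out, is a computation found in [1]. The gain is that they become one computation and the surrounding apparatus is removed.

Section 3 is the whole proof. Section 4 is a supplement that sharpens the statement.

## 2. The theorem

Let $A$ be a complex $*$-algebra with a $*$-differential calculus $(\Omega^1,d)$. Tensor products are over $A$.

The *conjugate* $\overline E$ of a bimodule $E$ is the same additive group, with elements written $\bar e$, conjugated scalars, and actions
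$$a\,\bar e=\overline{e\,a^*},\qquad \bar e\,a=\overline{a^*e}.$$
For a map $\theta$, put $\bar\theta(\bar e)=\overline{\theta e}$. The statement uses the bimodule isomorphisms
$$\mathrm{bb}(e)=\bar{\bar e},\qquad \star(\xi)=\overline{\xi^*}\quad(\xi\in\Omega^1),\qquad \Upsilon(\overline{e\otimes f})=\bar f\otimes\bar e .$$

Let $S$ be a bimodule and put $M=\Omega^1\otimes S$. A *left connection* is a linear map $\nabla:S\to M$ with
$$\nabla(a\phi)=da\otimes\phi+a\nabla\phi .$$
It is a *bimodule connection* if there is a bimodule map $\sigma:S\otimes\Omega^1\to M$ for which the right Leibniz rule $\nabla(\phi a)=(\nabla\phi)a+\sigma(\phi\otimes da)$ holds.

Fix signs $\epsilon,\epsilon',\epsilon''$. The algebraic axioms in dimension $n$ concern linear operators $D,\gamma$ and an antilinear operator $J$ on $S$. Numbered as in [1], they require, for all $a,b\in A$:

- **(2)** $J^2=\epsilon$, $\ J\gamma=\epsilon''\gamma J$, $\ \gamma^2=1$, $\ [\gamma,a]=0$;
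- **(3)** $D\gamma=(-1)^{n-1}\gamma D$;
- **(4)** $[a,JbJ^{-1}]=0$;
- **(5)** $JD=\epsilon'DJ$;
- **(6)** $[[D,a],JbJ^{-1}]=0$.

For odd $n$ one takes $\gamma=1$ and $\epsilon''=1$, so the conditions involving $\gamma$ are empty. Axiom (1) concerns the Hilbert space and is not part of the theorem.

**Theorem 1 (Beggs–Majid).** *Suppose we are given:*

**(H1)** *a bimodule map $j:S\to\overline S$ with $\bar j\,j=\epsilon\,\mathrm{bb}$;*

**(H2)** *a bimodule connection $(\nabla,\sigma)$ on $S$, with $\sigma$ invertible, such that*
$$(\mathrm{id}\otimes j)\nabla=\nabla_{\overline S}\,j,\qquad\text{where }\ \nabla_{\overline S}=(\star^{-1}\otimes\mathrm{id})\,\Upsilon\,\overline{\sigma^{-1}\nabla};$$

**(H3)** *a bimodule map $c:M\to S$ with $\ jc=\epsilon'\,\overline{c\sigma}\,\Upsilon^{-1}(\star\otimes j)$.*

*Put $D=c\nabla$ and define $J$ by $j\phi=\overline{J\phi}$. Then $(D,J)$ satisfies (2)–(6) for an odd spectral triple. Suppose we are also given:*

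**(H4)** *a bimodule map $\gamma:S\to S$ with*
$$\gamma^2=1,\qquad(\mathrm{id}\otimes\gamma)\nabla=\nabla\gamma,\qquad \gamma c=-c(\mathrm{id}\otimes\gamma),\qquad j\gamma=\epsilon''\bar\gamma j .$$

*Then $(D,J,\gamma)$ satisfies (2)–(6) for an even spectral triple.*

## 3. The proof

Put $T=\bar\sigma\,\Upsilon^{-1}(\star\otimes j):M\to\overline M$, and regard every map as a map of the underlying additive groups. Then $\overline E$ is $E$, $\bar\theta$ is $\theta$, $\mathrm{bb}$ is the identity, and $j$ is $J$.

Write $R_b$ for right multiplication by $b$. Hypothesis (H1) gives $J^2=\epsilon$ and $J(b\phi)=(J\phi)b^*$, so
$$JbJ^{-1}=R_{b^*}. \tag{A}$$
Left and right multiplications commute, which is (4). The rest of (2) is contained in (H4).

Hypothesis (H2), composed on the left with $\bar\sigma\,\Upsilon^{-1}(\star\otimes\mathrm{id})$, and hypothesis (H3) read
$$T\nabla=\nabla J,\qquad Jc=\epsilon'cT. \tag{B}$$

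For any maps $u:S\to M$, $X:S\to S$, $Y:M\to M$ and any sign $s$,
$$Xc=s\,cY\ \text{ and }\ Yu=uX\quad\Longrightarrow\quad X(cu)=s\,cYu=s\,(cu)X. \tag{$\ast$}$$
Apply this to each row of the following table. The first row is needed only in the even case.

| $u$ | $X$ | $Y$ | $s$ | The premises hold by | Conclusion |
|---|---|---|---|---|---|
| $\nabla$ | $\gamma$ | $\mathrm{id}\otimes\gamma$ | $-1$ | (H4) | $\gamma D=-D\gamma$ |
| $\nabla$ | $J$ | $T$ | $\epsilon'$ | (B) | $JD=\epsilon'DJ$ |
| $[\nabla,a]$ | $R_b$ | $R_b$ | $1$ | right $A$-linearity of $c$ and $u$ | $R_b[D,a]=[D,a]R_b$ |

In the last row, $u\phi=da\otimes\phi$ by the left Leibniz rule, so $u$ is right $A$-linear. Also $cu=[D,a]$, because $c$ is left $A$-linear.

The three conclusions are (3), (5) and, by (A), (6). $\qquad\blacksquare$

**Remarks.**

1. As [1] points out, $\mathrm{id}\otimes J$ is not defined. We never form it. Tensor products are taken only of bimodule maps, and the resulting maps are then composed as functions.

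2. The proof uses nothing about $T$ except (B). It therefore proves (4)–(6) for $D=c\nabla$ in a setting with no calculus at all. Keep (H1), and let $M$ be any bimodule and $c:M\to S$ a bimodule map. Let $\nabla:S\to M$ be any linear map whose commutators $[\nabla,a]$ are right $A$-linear. It then suffices that some function $T:M\to M$ satisfy (B).

## 4. Which hypotheses are needed

Nothing in this section is used in the proof above. Here we make the usual assumption that $\Omega^1$ is spanned by the forms $a\,db$.

On elements, the map of Section 3 is
$$T(\xi\otimes\phi)=\sigma(J\phi\otimes\xi^*).$$
It is defined for any bimodule map $\sigma$, invertible or not. If the reality conditions are written as (B), three hypotheses of Theorem 1 can be deleted: the right Leibniz rule, the invertibility of $\sigma$, and the right linearity of $c$.

**Proposition 2.** *Assume (H1). Let $\nabla$ be a left connection, $\sigma:S\otimes\Omega^1\to M$ any bimodule map, and $c:M\to S$ a left module map. Put $D=c\nabla$, and suppose that $T\nabla=\nabla J$.*

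*(a) The right Leibniz rule holds, $T^2=\epsilon$, and $\sigma$ is invertible. Hence (H2) holds.*

*(b) Axioms (5) and (6) both hold if and only if $Jc=\epsilon'cT$. In that case $c$ is a bimodule map, so (H3) holds.*

For $S=\Omega^1$ and $J=*$, the ideas in (a) are known. Fiore and Madore [5] relate reality to the right Leibniz rule, and $T^2=1$ is [2, Lemma 8.7], as quoted in [9, §2.1].

*Proof.* Since $T$ is a bimodule map into $\overline M$, it exchanges the two actions, as $J$ does:
$$T(a\omega)=(T\omega)a^*,\qquad T(\omega a)=a^*\,T\omega .$$
Also, $\nabla S$ generates $M$ as a left module, because
$$a\,db\otimes\phi=a\nabla(b\phi)-ab\,\nabla\phi .$$

(a) Applying $T$ to the left Leibniz rule gives
$$\nabla\big((J\phi)a^*\big)=\sigma\big(J\phi\otimes d(a^*)\big)+(\nabla J\phi)a^* .$$
As $J$ and $*$ are onto, this is the right Leibniz rule.

The map $T^2$ is left $A$-linear, and $T^2\nabla=\nabla J^2=\epsilon\nabla$. Thus $T^2=\epsilon$ on generators, and hence on $M$. Both $T$ and $\Upsilon^{-1}(\star\otimes j)$ are bijective, so $\sigma$ is bijective. The step from (H2) to the first equation of (B) is therefore reversible.

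(b) Suppose $Jc=\epsilon'cT$. Then
$$Jc(\omega a)=\epsilon'c(a^*T\omega)=a^*Jc\omega=J\big((c\omega)a\big),$$
so $c$ is right $A$-linear. Thus (H3) holds, and Theorem 1 gives (5) and (6).

Conversely, assume (5) and (6). By (A), axiom (6) says that $c(da\otimes\phi b)=c(da\otimes\phi)b$. The elements $da\otimes\phi$ generate $M$ as a left module, so $c$ is right $A$-linear. Hence the additive map $E=Jc-\epsilon'cT$ satisfies $E(a\omega)=(E\omega)a^*$. By (5),
$$E\nabla=JD-\epsilon'DJ=0.$$
So $E$ vanishes on generators, and $E=0$. $\qquad\blacksquare$

Our proof of (5) uses each equation of (B) exactly once. Neither can be omitted.

**Example 3.** Let $A=\mathbb C[z,z^{-1}]$ with $z^*=z^{-1}$, and write $f'=iz\,\partial f/\partial z$. Take $\Omega^1=S=A$, with $df=f'$ and $J=*$. Identify both tensor products with $A$ and take $\sigma=\mathrm{id}$, so that $T=*$. Fix the signs of dimension one, $\epsilon=1$ and $\epsilon'=-1$.

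- Let $\nabla f=f'$ and $cf=f$. Then $T\nabla=\nabla J$. But $JD=DJ\neq0$, so (5) fails.
- Let $\nabla f=f'+if$ and $cf=if$. Then $Jc=-cT$. But $JD(1)=DJ(1)=-1$, so (5) fails.

In both cases (H1) holds, $(\nabla,\sigma)$ is a bimodule connection with $\sigma$ invertible, and $c$ is a bimodule map.

The second case also rules out an apparent shortcut. Proposition 2.3 of [1] asserts that (5) is equivalent to
$$\epsilon'J[D,a^*]J^{-1}\phi=c\,\sigma(\phi\otimes da).$$
Here both sides equal $ia'\phi$, yet (5) fails. So this condition is not sufficient for (5). The main theorem of [1] is unaffected, because (5) is derived there separately from (H2) and (H3).
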